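\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\x}{\hat x}
\newcommand{\hp}{\hat\partial}
\newcommand{\e}{\hat e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Interacting Quantum Fields on $\kappa$-spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting scalar quantum fields are constructed on Euclidean $\kappa$-spacetime, with correlation functions that are exactly invariant under the deformed Euclidean Hopf algebra. Commuting fields cannot have this property, so the fields are taken to be operators and are quantized with planar graphs. The kinetic term is the square of the deformed Dirac operator. In up to four dimensions, and for any polynomial interaction with small couplings or large mass, the renormalized series converges without a cutoff. Its sum is a positive state in which the smeared fields are bounded operators and the covariant quantum field equation holds. The state itself supplies the trace property needed for a variational principle.
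\end{abstract}

\section{Introduction}

A symmetry of spacetime is of use in physics if it survives both interaction and quantization. For the Poincar\'e group this is familiar. For its deformations it is a problem.

Noncommuting coordinates were proposed by H.~S.~Snyder \cite{snyder} as a way to soften short distances without giving up relativity. Quantum groups later gave the idea a precise form. The best studied example is the $\kappa$-Poincar\'e algebra \cite{lnrt}, \cite{mr}. In the Euclidean version its quantum space is
\begin{equation}\label{space}
[\x^n,\x^i]=ia\x^i,\qquad [\x^i,\x^j]=0,\qquad i,j=1,\dots,n-1,
\end{equation}
with $a=\kappa^{-1}>0$ and $n\ge2$.

M.~Dimitrijevi\'c et al.\ \cite{djm} developed a classical field theory on this space. They found covariant Klein-Gordon and Dirac equations and derived the free Dirac equation from an action. Their integral needs a non-invariant measure $\mu(x)$ in order to be a trace. The measure is absorbed by rescaling the fields, which works for a quadratic action.

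The invariant integral has since been understood. It is a twisted trace (see \cite{moller}, \cite{ds} and \cite{pw1}). Quartic interactions have been quantized by a functional integral, e.g.\ \cite{aca}, \cite{gw}, \cite{pw1}. With the square of the Dirac operator as kinetic term, T.~Poulain and J.-C.~Wallet \cite{pw2} found at one loop a linearly divergent two-point function and a finite four-point function.

This quantization does not respect the symmetry \cite{hm}. The covariant schemes of \cite{oeckl}, \cite{fm} and \cite{hm} rest on a braiding, which is available for the light-like deformation but not for (\ref{space}), cp.\ \cite{lm}. We know of no interacting theory on (\ref{space}) with invariant correlation functions, even in perturbation theory.

In this paper we construct such theories as operators on a Hilbert space. The kinetic term is the square of the Dirac operator of \cite{djm}, the dimension is $2$, $3$ or $4$, and the interaction is an arbitrary polynomial. The couplings have to be small or the mass large. The ultraviolet cutoff is removed, and the correlation functions are invariant, positive and solve the covariant field equation. Kinetic operators of higher order give the same result in every dimension.

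There is a price. We show that invariance forces the Euclidean fields to be noncommuting. We then choose the quantization in which the lines of a graph never cross, because it needs no braiding. For $a\to0$ its Feynman rules become those of a matrix field of infinite size, not those of a one-component field. Our bounds are not uniform in this limit. Strong coupling, spinor fields and the continuation to Minkowski signature are not treated.

Planar theories have a long history. Their convergence on ordinary spacetime was studied in \cite{thooft} and \cite{riv}, and a planar theory on Moyal space in \cite{gwu}. The description by noncommuting operators is the master field of \cite{gh} and \cite{gg}. Our free field belongs to the class introduced by D.~Shlyakhtenko \cite{shl}, and B.~Nelson \cite{nelson} has solved non-tracial Schwinger-Dyson equations at small coupling for finitely many variables. That crossings are a source of symmetry breaking has been stressed in \cite{hm}.

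The second chapter translates the Hopf algebra into hyperbolic geometry. The third defines invariant correlation functions, rules out commuting fields and states the result. The fourth proves invariance and convergence, and the fifth proves positivity. The last chapter derives the field equation and connects it with the action.

\section{The Algebra}

\head{Plane waves}

We use the derivatives $\hp_\mu$ and the generators of \cite{djm},
\begin{equation}\label{gen}
M^{rs}=\x^s\hp_r-\x^r\hp_s,\qquad
N^l=\x^l\,\frac{e^{2ia\hp_n}-1}{2ia}-\x^n\hp_l+\frac{ia}{2}\,\x^l\hp_j\hp_j .
\end{equation}
Latin indices on coordinates and generators run from $1$ to $n-1$. The elements $\hp_n$ and $M^{rs}$ are primitive, and
\begin{equation}\label{cop}
\Delta\hp_i=\hp_i\otimes1+e^{ia\hp_n}\otimes\hp_i,\qquad
\Delta N^l=N^l\otimes1+e^{ia\hp_n}\otimes N^l-ia\hp_b\otimes M^{lb}.
\end{equation}

The ordered exponentials $\e_p=e^{ip_j\x^j}e^{ip_n\x^n}$ satisfy $\hp_\mu\e_p=ip_\mu\e_p$. In the variables $u_j=ap_j$ and $y=e^{-ap_n}$ they multiply as
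\begin{equation}\label{group}
\e_p\e_{p'}=\e_{pp'},\qquad \e_p^{\,+}=\e_{p^{-1}},\qquad (u,y)(u',y')=(u+yu',\,yy').
\end{equation}
The same rule defines the $\star$-product.

Momentum space is thus a group $G$ with unit $o=(0,1)$. It is the upper half space, and it acts on itself from the left by isometries of the hyperbolic metric $(du^2+dy^2)/y^2$ (cp.\ \cite{kgn}). The distance $\rho(p)$ from $o$ is given by
\begin{equation}\label{dist}
\cosh\rho=\frac{1+u^2+y^2}{2y}.
\end{equation}
The distance between $p$ and $p'$ is $\rho(p^{-1}p')$. In particular $\rho(p^{-1})=\rho(p)$. On $\e_p$ the Laplace and Dirac operators of \cite{djm} take the values
\begin{equation}\label{lap}
-\hat\Box=\frac{2}{a^2}(\cosh\rho-1),\qquad -\hat D_\mu\hat D_\mu=\frac{1}{a^2}\sinh^2\rho .
\end{equation}

The left invariant measure is a multiple of the hyperbolic volume:
\begin{equation}\label{haar}
dp=y^{1-n}\frac{d^np}{(2\pi)^n},\qquad d(p^{-1})=y^{n-1}dp .
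\end{equation}
We apply the second relation to $f$ times an arbitrary function of $\rho$. For the mean $\langle\cdot\rangle_\rho$ over the sphere of radius $\rho$ this gives
\begin{equation}\label{mean}
\langle f(p^{-1})\rangle_\rho=\langle y^{n-1}f(p)\rangle_\rho,\qquad\text{in particular}\quad \langle y^{n-1}\rangle_\rho=1 .
\end{equation}

\head{Rotations}

From (\ref{space}) we have
\[
\x^j\e_p=-i\frac{\partial\e_p}{\partial p_j},\qquad
\x^n\e_p=\Big(-i\frac{\partial}{\partial p_n}+iap_j\frac{\partial}{\partial p_j}\Big)\e_p .
\]
Inserting this into (\ref{gen}) we find $N^l\e_p=-\xi_l\e_p$ and $M^{rs}\e_p=-\xi_{rs}\e_p$, where
\begin{equation}\label{killing}
\xi_l=\frac{u^2+y^2-1}{2}\frac{\partial}{\partial u_l}-u_l\Big(u_j\frac{\partial}{\partial u_j}+y\frac{\partial}{\partial y}\Big),\qquad
\xi_{rs}=u_s\frac{\partial}{\partial u_r}-u_r\frac{\partial}{\partial u_s}.
\end{equation}
These are the Killing fields that vanish at $o$. They generate the rotations of hyperbolic space about $o$.

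On $\e_p\otimes\e_{p'}$ the element $\Delta N^l$ acts as $-\zeta_l$, with $\zeta_l=\xi_l+y\xi'_l+u_b\xi'_{lb}$. The dependence of the second rotation on the first momentum is the back-reaction of \cite{majid}. It disappears if we use $p$ and $pp'=(U,Y)$ as variables. Indeed $\zeta_l$ acts on $p$ as $\xi_l$, and (\ref{group}) gives
\begin{equation}\label{zeta}
\zeta_lU_i=\tfrac12\,\delta_{li}(U^2+Y^2-1)-U_lU_i,\qquad \zeta_lY=-U_lY .
\end{equation}
This is $\xi_l$ at the point $pp'$.

For $k$ factors we introduce the partial products $P_j=p_1p_2\cdots p_j$. By coassociativity, (\ref{zeta}) applies to each step $P_j=P_{j-1}p_j$. The same is evidently true for $M^{rs}$. Hence, on $\e_{p_1}\otimes\dots\otimes\e_{p_k}$, the generators $N^l$ and $M^{rs}$ \emph{rotate all the points $P_1,\dots,P_k$ simultaneously about $o$}. The derivatives multiply by the components of $P_k$.

\section{Correlation Functions}

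\head{Fields}

A scalar field is a superposition $\Phi=\int\varphi(dp)\,\e_p$. We allow the coefficients to be operators. They commute with $\x^\mu$, but not necessarily with each other. They are smeared with test functions, by which we mean bounded Borel functions of compact support:
\[
\varphi(F)=\int F(p_1,\dots,p_k)\,\varphi(dp_1)\cdots\varphi(dp_k).
\]
Then $\varphi(F)\varphi(F')=\varphi(F\otimes F')$, and the field is hermitean if
\[
\varphi(F)^\dagger=\varphi(F^*),\qquad F^*(p_1,\dots,p_k)=\overline{F(p_k^{-1},\dots,p_1^{-1})}.
\]
The $\star$-power $\Phi^j$, smeared with $f$, corresponds to the function $f(p_1\cdots p_j)$.

Finite sums of test functions, with any number of arguments, form a $*$-algebra. A quantum field theory is a state on it, that is a linear functional $W$ with
\begin{equation}\label{state}
W(1)=1,\qquad W(F^*\otimes F)\ge0 .
\end{equation}
Its $k$-point function is $\int W_k(dp_1\cdots dp_k)\,\e_{p_1}\otimes\dots\otimes\e_{p_k}$. We call it invariant if it is annihilated by $\hp_\mu$, $M^{rs}$ and $N^l$, acting through the comultiplication. By the previous chapter this means:
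\begin{enumerate}
\item[(I1)] $W_k$ is concentrated on $P_k=o$.
\item[(I2)] $W_k$ is unchanged when $P_1,\dots,P_k$ are rotated together about $o$.
\end{enumerate}

\head{Commuting fields}

An invariant two-point function has the form $W(F)=\int\nu(dp)\,F(p,p^{-1})$, where $\nu$ is rotation invariant. It may be a measure or any distribution. From (\ref{mean}) we obtain
\begin{equation}\label{two}
W(g\otimes f)=W(y^{n-1}f\otimes g).
\end{equation}
If the fields commute, the left hand side also equals $W(f\otimes g)$, so that $(y^{n-1}-1)\nu=0$. The support of $\nu$ then lies in the surface $y=1$. It is a union of spheres about $o$, and no sphere of positive radius lies in that surface. Thus $\nu$ is supported at zero momentum.

No functional integral over commuting fields can therefore give an invariant propagating field, whatever the action is.

\head{The action}

With the invariant integral $\int\e_p=(2\pi)^n\delta^n(p)$ we consider
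\begin{equation}\label{action}
S=\int\Big(\frac12\,\Phi\star K\Phi+\sum_{j=1}^d\frac{g_j}{j}\,\Phi^j\Big),\qquad g_j\in\mathbb R .
\end{equation}
The kinetic operator $K$ is a continuous function of $\rho$. We assume
\begin{equation}\label{growth}
K\ge\mathrm{const}\cdot(\cosh\rho)^\alpha,\qquad \mathrm{const}>0,\qquad \alpha>\frac{n-1}{2}.
\end{equation}
Our main example is $K=m^2-\hat D_\mu\hat D_\mu$ with $m>0$. By (\ref{lap}) it has $\alpha=2$ and is admitted for $n\le4$. The Klein-Gordon operator $m^2-\hat\Box$ is admitted for $n=2$. Polynomials in $\hat\Box$ of sufficiently high degree cover every $n$.

From now on we use units with $a=1$. We write $C=1/K$ and put
\begin{equation}\label{eps}
\eps=\max\Big\{\sup C,\ \Big(\int C^2\,dp\Big)^{1/2},\ \int C\,y^{(n-1)/2}\,dp\Big\}.
\end{equation}
The first integral is finite because the area of a sphere grows like $e^{(n-1)\rho}$. By (\ref{dist}), the second is bounded by a multiple of
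\[
\int d^{n-1}u\,dy\ y^{\alpha-(n+1)/2}\,(1+u^2+y^2)^{-\alpha}.
\]
This converges at $y=0$ and at infinity when $\alpha>(n-1)/2$.

The condition on the couplings is that for some $\gamma>0$
\begin{equation}\label{small}
|g_j|\le\gamma^j\quad(j=1,\dots,d),\qquad 12\,\eps\gamma^2<1 .
\end{equation}
For a quartic interaction it reads $|g_4|<(12\eps)^{-2}$. In the main example $\eps\to0$ as $m\to\infty$, by dominated convergence. So (\ref{small}) holds for every given polynomial when the mass is large enough.

\head{The result}

Assume (\ref{growth}) and (\ref{small}). The series (\ref{W}) below then defines a functional $W$ with the following properties.
\begin{enumerate}
\item[(A)] The series converges absolutely, without a cutoff, and is analytic in the couplings. All its correlation functions are invariant.
\item[(B)] $W$ is a state. It is the expectation in a vector $\Omega$ of a Hilbert space on which the smeared fields $\varphi(f)$ are bounded operators. Up to a factor, $\Omega$ is the only translation invariant vector.
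\item[(C)] $W$ satisfies the renormalized field equation (\ref{sd}) of the action (\ref{action}). For small $g_4\neq0$ the quartic theory has a non-zero connected four-point function.
\item[(D)] The expectation of the invariant integral per unit volume has the trace property (\ref{trace}) on scalar composite fields.
\end{enumerate}
The remaining chapters prove these statements in this order.

\section{The Planar Series}

\head{Graphs}

A graph $\Gamma$ with $k\ge1$ ends is drawn in a disc without crossings and is considered up to isotopy. The ends $1,\dots,k$ lie in this order on the boundary, and each carries one line. Every vertex in the interior is connected to some end. We admit only graphs in which \emph{no line returns to the vertex at which it starts}. This is the renormalization. The corresponding counterterms are given in the last chapter.

The lines cut the disc into faces. Face $j$ is the one that touches the boundary between the ends $j$ and $j+1$. Face $0$, which is also face $k$, lies between the ends $k$ and $1$. A face may carry several of these labels, or none.

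To each face $\sigma$ we assign a point $Q_\sigma\in G$, with $Q_0=o$. A line $\ell$ between the faces $\sigma$ and $\sigma'$ carries the momentum $Q_\sigma^{-1}Q_{\sigma'}$, and we write $K_\ell$ and $C_\ell$ for the values of $K$ and $C$ on it. The product of the momenta around a vertex is then $o$, as (\ref{action}) requires. The external momenta are $p_j=Q_{j-1}^{-1}Q_j$, so that $P_j=Q_j$. We define
\begin{equation}\label{amp}
A_\Gamma(F)=\int\prod_{\sigma\ne0}dQ_\sigma\ \prod_\ell C_\ell\ F(p_1,\dots,p_k),
\end{equation}
\begin{equation}\label{W}
W(F)=\sum_\Gamma\ \prod_v(-g_{\deg v})\ A_\Gamma(F),\qquad W(1)=1 .
\end{equation}
Here $v$ runs over the vertices in the interior.

Each $A_\Gamma$ is a positive measure and satisfies (I1). It also satisfies (I2), because a rotation of all $Q_\sigma$ fixes $Q_0$ and preserves volumes and distances. Every single graph is therefore invariant.

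\head{Chains of propagators}

In four dimensions $C$ is not integrable in the main example. Nevertheless the symmetric kernel $C(Q^{-1}Q')$ is a bounded operator on $L^2(G)$. The argument is that of C.~Herz \cite{herz}. Since $y$ is multiplicative and $dp$ is left invariant,
\[
\int dQ'\,C(Q^{-1}Q')\,y(Q')^{(n-1)/2}=y(Q)^{(n-1)/2}\int C\,y^{(n-1)/2}\,dp .
\]
By the Schur test the norm of the operator is at most $\eps$.

Consider a chain of $h$ propagators from $Q$ to $Q'$, integrated over its $h-1$ inner points. For $h=1$ it is bounded by $\sup C$. For $h\ge2$ it is the matrix element of the $(h-2)$-th power of the operator between the functions $C(Q^{-1}\,\cdot\,)$ and $C(Q'^{-1}\,\cdot\,)$. These have $L^2$-norm at most $\eps$. In all cases
\begin{equation}\label{chain}
C^{*h}(Q,Q')\le\eps^h\qquad\text{for all }Q,Q' .
\end{equation}

\head{A bound for each graph}

Let $\Gamma$ have $E$ lines, and put $\|F\|=\sup|F|/\prod_jC(p_j)$. We form the dual graph, which has a node in every face and an edge across every line. For each end $j$ we add a second edge between the faces $j-1$ and $j$. The new graph $\Gamma^+$ has $E+k$ edges. The amplitude $|A_\Gamma(F)|$ is at most $\|F\|$ times the integral over the nodes other than $0$, with a factor $C$ on every edge of $\Gamma^+$.

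The graph $\Gamma^+$ is connected, and it stays connected when any one edge is removed. To see this, shrink the boundary of the disc to a single vertex. Then $\Gamma$ becomes a connected map on the sphere. An edge of its dual disconnects the dual exactly if it crosses a line that returns to its own vertex. At interior vertices there are no such lines. At the boundary vertex they join two ends, and their dual edges have been doubled.

A graph with this property can be built from any one of its nodes by attaching ears one after another \cite{robbins}. An ear is a path, possibly closed, whose endpoints are already present and whose inner nodes are new. We start from node $0$ and integrate in the reverse order. The inner nodes of the last ear occur in no other factor, so (\ref{chain}) removes this ear. Continuing in this way we find
\begin{equation}\label{graph}
|A_\Gamma(F)|\le\eps^{E+k}\,\|F\| .
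\end{equation}

\head{Summation}

The map on the sphere, rooted at the first end, determines $\Gamma$. The number of rooted planar maps with $E$ edges is \cite{tutte}
\[
\frac{2\cdot3^E\,(2E)!}{E!\,(E+2)!}\le12^E .
\]
The degrees of the interior vertices add up to $2E-k$. With (\ref{small}) and (\ref{graph}) we obtain
\begin{equation}\label{sum}
\sum_\Gamma\prod_v|g_{\deg v}|\ A_\Gamma(|F|)
\le\|F\|\sum_{E\ge k/2}12^E\gamma^{2E-k}\eps^{E+k}
\le\frac{(12\eps^3)^{k/2}}{1-12\eps\gamma^2}\,\|F\| .
\end{equation}
The bound holds for complex couplings as well. Thus each $W_k$ is a locally finite measure, analytic in the couplings and invariant. This proves (A).

\section{Positivity}

The terms of (\ref{W}) have both signs, and (\ref{state}) cannot be read off from them. We shall write $W$ as a limit of expectations of hermitean operators. These come from stochastic quantization \cite{parisi}, with the noncommuting noise of a master field (cp.\ \cite{gh}).

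Let $\chi_R$ be the characteristic function of the ball $\rho\le R$, and
\begin{equation}\label{cR}
c_R=\int\chi_R\,C\,dp .
\end{equation}
This cutoff is a function of $\hat\Box$. In the main example with $n=4$, the constant $c_R$ diverges like $e^R$.

\head{The Gaussian field}

Let $L(\eta)$ be the creation operators on the full, unsymmetrized Fock space over $L^2(G\times\mathbb R)$, with vacuum $\Omega_0$. For an auxiliary time $t$ we set
\[
X_t(f)=L(\eta_tf)+L(\eta_tf^*)^\dagger,\qquad
(\eta_tf)(p,s)=\sqrt2\,\theta(t-s)\,\chi_R(p)\,e^{-(t-s)K(p)}f(p^{-1}).
\]
Then $X_t(f)^\dagger=X_t(f^*)$. The vacuum expectation of a product of such operators is the sum over all non-crossing pairings \cite{ns}. Each pair contributes
\begin{equation}\label{cov}
\langle\Omega_0,X_t(f)X_{t'}(g)\Omega_0\rangle=\int dp\ \chi_R\,C\,e^{-|t-t'|K}f(p)\,g(p^{-1}).
\end{equation}
These expectations are finite measures in the momenta. Their positivity therefore extends, by bounded approximation, from products of test functions to arbitrary bounded Borel functions of the momenta. It also extends to absolutely convergent integrals over the times.

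\head{Trees}

We iterate the Langevin equation
\begin{equation}\label{langevin}
\Psi_t(f)=X_t(f)-\sum_jg_j\int_{-\infty}^tds\ \Psi_s^{\,j-1}\big(\chi_R\,e^{-(t-s)K}f\big).
\end{equation}
The terms are labelled by plane rooted trees. A vertex at time $s$ multiplies its branches, and each branch is either a leaf $X_s$ or a smaller tree. All time integrals converge absolutely, because $K$ has a positive lower bound.

At every vertex we make a subtraction. Let $\mathcal A$ be a non-crossing set of disjoint pairs among the leaves attached directly to this vertex. Contracting a pair means replacing $X_s(\cdots)X_s$ by $c_R$ times the vacuum expectation of the enclosed factors, smeared with the function $1$. Inner pairs are contracted first. The product of the branches is replaced by the sum over all $\mathcal A$ of the contracted products, with the sign $(-1)^{|\mathcal A|}$.

Let $\Psi^{(q)}$ be the sum, at $t=0$, over the trees with at most $q$ vertices. This is a finite sum. Conjugation maps the term of a tree to that of its mirror image, since the $g_j$ are real and $K$ and $\chi_R$ are unchanged by $p\to p^{-1}$. Hence $\Psi^{(q)}$ is a hermitean field, and its vacuum expectations form a positive functional $W^{R,q}$.

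\head{From trees to graphs}

A $k$-point function of $W^{R,q}$ is a sum over $k$ trees and over the non-crossing pairings of their leaves. If two leaves of the same vertex are paired, everything between them is paired internally and has total momentum $o$. Their own momentum then occurs nowhere else and integrates to $c_R$. So the term $\mathcal A$ of the subtraction is the sum over the pairings that contain $\mathcal A$. By inclusion and exclusion, exactly those pairings remain in which no two leaves of the same vertex are paired.

Joining the paired leaves we obtain an admitted graph $\Gamma$ together with a forest. A forest is a set of lines that connects every interior vertex to exactly one end, by a unique path. Conversely, cutting the other lines of $\Gamma$ gives back the trees and the pairing.

The partial products of the leaf momenta are the points $Q_\sigma$. There is one face under each pair, and by left invariance the measures $dp$ in (\ref{cov}) become $\prod_{\sigma\ne0}dQ_\sigma$. Apart from a factor $\chi_R$, a line between the times $t$ and $t'$ has the weight
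\begin{equation}\label{weights}
\theta(t-t')\,e^{-(t-t')K_\ell}\quad\text{in the forest},\qquad
K_\ell^{-1}e^{-|t-t'|K_\ell}\quad\text{otherwise}.
\end{equation}
For a line of the forest, $t$ is the time on the side of the root. All ends are at time $0$.

Let $I(\Gamma)$ be the product of the weights (\ref{weights}), integrated over the times of the vertices and summed over all forests. For any positive numbers $K_\ell$,
\begin{equation}\label{forest}
I(\Gamma)=\prod_\ell K_\ell^{-1}.
\end{equation}
This is the known relation between stochastic and Feynman diagrams \cite{hl}. We recall the proof, which is an induction on the number of vertices and does not use planarity.

Without vertices there is nothing to show. Otherwise let $\mathcal B$ be the set of lines that join an end to a vertex. Let $v$ be the latest vertex, at time $-s$. Its line towards the root is some $b\in\mathcal B$. The lines that depend on the interval $(-s,0)$ are exactly those of $\mathcal B$, so the integral over $s$ gives $1/\sum_{\ell\in\mathcal B}K_\ell$. What is left is $I(\Gamma_b)$, where $\Gamma_b$ arises by deleting $b$ and $v$ and letting the other lines of $v$ terminate in new ends. By induction
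\[
I(\Gamma)=\frac{1}{\sum_{\ell\in\mathcal B}K_\ell}\ \sum_{b\in\mathcal B}\ \prod_{\ell\ne b}K_\ell^{-1}=\prod_\ell K_\ell^{-1}.
\]

\head{Removing the truncations}

The weights (\ref{weights}) are non-negative. By (\ref{forest}), the forests of a graph therefore split the positive measure $A_\Gamma$, with $\chi_R$ on every line, into positive parts. The sum over all graphs and forests converges absolutely by (\ref{sum}).

The functional $W^{R,q}$ is the partial sum in which each tree has at most $q$ vertices. For $q\to\infty$ it converges to (\ref{W}) with $\chi_R$ on every line. For $R\to\infty$ this converges to $W$, by dominated convergence. Positivity is preserved in both limits, so $W$ is a state.

\head{Field operators}

The Gelfand-Naimark-Segal construction gives a Hilbert space with a cyclic vector $\Omega$ and $W(F)=\langle\Omega,\varphi(F)\Omega\rangle$. Let $\psi=\varphi(F)\Omega$ be a unit vector and $T=\varphi(f^*)\varphi(f)$. Repeated use of the Schwarz inequality gives $\langle\psi,T\psi\rangle\le\langle\psi,T^h\psi\rangle^{1/h}$ when $h$ is a power of $2$. We insert (\ref{sum}) and let $h\to\infty$. The result is
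\begin{equation}\label{norm}
\|\varphi(f)\|\le(12\eps^3)^{1/2}\,\|f\| .
\end{equation}

The translations multiply a test function by a function of its total momentum. The projection $\Pi$ on the invariant vectors therefore multiplies it by the characteristic function of total momentum $o$. In $\langle\varphi(F)\Omega,\Pi\varphi(F')\Omega\rangle$ this forces $Q_\sigma=o$ for the face between the ends of $F^*$ and those of $F'$.

Since $dQ$ has no atoms, a graph contributes only if this face is face $0$. Such a graph falls into two independent graphs, and the sum is $\overline{W(F)}\,W(F')$. Thus $\Pi$ projects on $\Omega$. This completes the proof of (B).

\section{Field Equations}

\head{Renormalized powers}

Let $\Phi_R=\chi_R\Phi$, and let $w_i=W(\chi_R^{\otimes i})$ be the expectation of $\Phi_R^{\,i}$, with $w_0=1$. Consider a non-crossing set $\mathcal A$ of disjoint pairs in $\{1,\dots,j\}$, drawn as arcs. Let $i(\beta)$ be the number of unpaired points that lie under the arc $\beta$ and under no smaller arc. Let $j_0$ be the number of unpaired points that lie under no arc. We define
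\begin{equation}\label{wick}
[\Phi^j]_R=\sum_{\mathcal A}\ \prod_{\beta\in\mathcal A}\big(-c_R\,w_{i(\beta)}\big)\ \Phi_R^{\,j_0}.
\end{equation}
This is a $\star$-polynomial with constant coefficients. It is therefore a covariant scalar field, and the counterterms have the form of the interaction in (\ref{action}). In the quartic theory $w_1=0$, and
\[
[\Phi^3]_R=\Phi_R^{\,3}-2c_R\Phi_R .
\]
Only the mass is renormalized in this case.

Let $B=f_1\otimes\dots\otimes f_k$. The expectation of $\Phi_R^{\,j}(f)\,\varphi(B)$ is a sum over graphs with $j+k$ ends. Suppose the ends paired by $\mathcal A$ are joined directly by lines. Each of these lines gives $c_R$, and the region just under the line $\beta$ carries an independent graph, which sums to $w_{i(\beta)}$. Up to the sign $(-1)^{|\mathcal A|}$, these graphs reproduce the term $\mathcal A$ of (\ref{wick}).

By inclusion and exclusion, the expectation of $[\Phi^j]_R(f)\,\varphi(B)$ is thus the sum over the graphs in which no two of the first $j$ ends are joined directly.

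\head{The quantum field equation}

We now expand $W(Kf\otimes B)$. The factor $K$ cancels the propagator of the first line. This line leads either to another end or to a vertex.

If it leads to the end of $f_i$, it cuts the disc in two. The face behind it is integrated with $dp$, and by left invariance each side gives a correlation function.

If it leads to a vertex of degree $j$, we remove the vertex and turn its other $j-1$ lines into ends. No two of these ends are joined directly, and every graph with this property occurs once. We obtain the graphs of $[\Phi^{j-1}]_R(f)\,\varphi(B)$, with the weight $-g_j$ and without the factors $\chi_R$. By (\ref{sum}) and dominated convergence, these factors disappear for $R\to\infty$.

Together the two cases give
\begin{multline}\label{sd}
\lim_{R\to\infty}\Big\langle\Omega,\Big(K\Phi+\sum_jg_j[\Phi^{j-1}]_R\Big)(f)\ \varphi(f_1)\cdots\varphi(f_k)\,\Omega\Big\rangle\\
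=\sum_{i=1}^k\Big(\int dp\,f(p)f_i(p^{-1})\Big)\,W(f_1\otimes\dots\otimes f_{i-1})\,W(f_{i+1}\otimes\dots\otimes f_k).
\end{multline}
This is the Schwinger-Dyson equation of planar quantization. The covariant equation $K\Phi+\sum_jg_j[\Phi^{j-1}]=0$ holds up to the contact terms on the right.

The sum over the connected graphs with $j\ge3$ ends is analytic in the couplings. It vanishes at zero coupling, and its linear term is $-g_j$ times the non-zero amplitude of the graph with one vertex. In particular, the connected four-point function of the quartic theory is not zero for small $g_4\ne0$. This proves (C).

\head{The variational principle}

It remains to connect the left hand side of (\ref{sd}) with the action. This needs a cyclic integral, and the invariant integral is not cyclic.

We relabel the ends of a graph so that the first becomes the last. The old face $1$ is then fixed at $o$, which is achieved by $Q_\sigma\to p_1^{-1}Q_\sigma$. If the faces $0$ and $1$ coincide, then $p_1=o$ and nothing changes. Otherwise the integration over $Q_1=p_1$ is replaced by one over $p_1^{-1}$, and (\ref{haar}) gives a factor $y(p_1)^{n-1}$. Repeating this for the $k$ arguments of a test function $F$ we find
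\begin{equation}\label{kms}
W(F'\otimes F)=W\big(y(P_k)^{n-1}F\otimes F'\big).
\end{equation}
The factor is a translation of $x^n$ by the imaginary amount $i(n-1)a$. So (\ref{kms}) is a Kubo-Martin-Schwinger condition. The twist of the invariant integral \cite{pw1} reappears as a property of the state.

Call a field scalar composite if it is made from $\Phi_R$ by sums, $\star$-products and functions of $\hat\Box$. Smeared with the function $1$, such a field $A$ equals $\varphi(F_A)$. Each term of $F_A$ depends only on the distances between the points $o,P_1,P_2,\dots$. We put $\tau(A)=W(F_A)$. By (I1) this is the expectation of $\int A$ per unit volume.

For two such fields $F_{A\star A'}=F_A\otimes F_{A'}$, and this function is rotation invariant. We use (\ref{kms}) and average over the rotations with (I2). The factor $y^{n-1}$ is replaced by its mean over a sphere, which is $1$ by (\ref{mean}). Therefore
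\begin{equation}\label{trace}
\tau(A\star A')=\tau(A'\star A),
\end{equation}
which is (D).

A scalar composite variation $\delta\Phi$ of $\Phi_R$ can now be moved to the left in every term. Using also $K(p^{-1})=K(p)$ we obtain
\begin{equation}\label{var}
\delta\,\tau\Big(\frac12\,\Phi_R\star K\Phi_R+\sum_j\frac{g_j}{j}\,\Phi_R^{\,j}\Big)
=\tau\Big(\delta\Phi\star\Big(K\Phi_R+\sum_jg_j\Phi_R^{\,j-1}\Big)\Big).
\end{equation}
With the counterterms of (\ref{wick}) included, the expression that multiplies $\delta\Phi$ is the one whose limit appears in (\ref{sd}). The role of the measure $\mu(x)$ of \cite{djm} is taken over by the state $W$, which is invariant and admits interactions.

\end{document}
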